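\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hull}{\mathsf{hull}}
\newcommand{\dens}{\mathsf{dens}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Nm}{\mathsf{Nm}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\MaxEq}{\text{Max-Deg-}d\text{-EQ}(\F_q)}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Optimal Inapproximability of Satisfiable Polynomial Equations\\ over a Finite Field}
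\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a system of polynomial equations of degree at most $d$ over $\F_q$ has a solution. What fraction of the equations can be satisfied in polynomial time? H{\aa}stad answered this question for $q=2$.

We give an algorithm and a matching $\np$-hardness result for every finite field and every degree. The threshold $\tau(q,d)$ is the limit of an explicit, exponentially convergent sequence of linear programs. Over a prime field it is the least density of a degree-$d$ zero set that lies in no hyperplane.

For quadratic equations and $q>2$, the threshold is $(q-1)/q^2$. For cubic equations over a prime field with $q\geq 13$, it is $(q-2-\lfloor 2\sqrt q\rfloor)/q^2$, and the hardest equations are elliptic curves. In general it is $q^{-d+O(\min\{q,\log d\})}$.
\end{abstract}

\section{Introduction}

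In a constraint satisfaction problem (CSP), one is given a list of constraints on variables over a finite domain and is asked to satisfy as many of them as possible. An $\alpha$-approximation algorithm satisfies at least $\alpha$ times the optimal number. The best achievable $\alpha$ can change when the instance is promised to be satisfiable. Linear equations over $\F_q$ are the basic example. Gaussian elimination solves a satisfiable system, while H{\aa}stad~\cite{Has01} proved that on an almost satisfiable system it is $\np$-hard to beat the fraction $1/q$ achieved by a random assignment.

For equations of higher degree, satisfiability is $\np$-complete, but the promise still helps. The approximability of quadratic equations was first studied by H{\aa}stad, Phillips and Safra~\cite{HPS93}. Over a prime field $\F_q$, they gave a $\frac{q-1}{q^2}$-approximation for polynomials without square terms, and showed that a $(\frac1q+\eps)$-approximation is $\np$-hard. Twenty years later, H{\aa}stad~\cite{Has13} settled every degree $d\geq2$ over $\F_2$. There the threshold is $2^{-d}$ in general and $2^{1-d}-2^{1-2d}$ on satisfiable systems. To our knowledge, the threshold on satisfiable systems was not known over any other field, even for $d=2$. In this work we determine it for all fields and degrees.

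Throughout, $q=p^r$ with $p$ prime, and both $q$ and $d\geq 2$ are constants.

\begin{definition}[$\MaxEq$]
An instance is a list of polynomials $f_1,\dots,f_m\in\F_q[x_1,\dots,x_n]$ of degree at most $d$. The goal is to find $x\in\F_q^n$ that maximizes the fraction of indices $i$ with $f_i(x)=0$.
\end{definition}

\paragraph{Approximation Algorithm for $\MaxEq$.}
First let $q$ be prime. By a theorem of Warning, a random point satisfies a solvable equation of degree $d$ with probability at least $q^{-d}$. This is tight for $x^2-ay^2=0$, where $a$ is a non-square. But that equation implies $x=y=0$, and in a satisfiable system we lose nothing by imposing such implied linear conditions. Following~\cite{Has13}, we impose them until no new ones appear, and then pick a random point of the remaining subspace $W$.

Call a subset of $\F_q^n$ \emph{spanning} if it lies in no affine hyperplane, and write $Z(f)$ for the set of zeros of $f$. Each $Z(f_i)\cap W$ now spans $W$, so the algorithm achieves
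\[
\alpha(q,d):=\inf\bigl\{\,|Z(f)|/q^n \;:\; n\geq1,\ f\in\F_q[x_1,\dots,x_n],\ \deg f\leq d,\ Z(f)\text{ spanning}\,\bigr\}.
\]

Over an extension field there is a choice to make, because an equation can imply conditions that are linear only over $\F_p$. Imposing all of them can hurt. Over $\F_4=\F_2(\omega)$, the equations $x_i^2=x_i$ confine the variables to $\F_2$. Let $Q=x_1x_2+x_3^2+x_3x_4+x_4^2$. The equation $Q(x)+\omega Q(x')=0$ implies no further linear condition on $\F_2^8$ and holds there with probability $9/64$. This is less than the ratio $3/16$ that we will prove optimal. Our algorithm therefore finds all the $\F_p$-linear conditions, and then tries relaxing them once for each member of
\[
\cL:=\{\Lambda\subseteq\F_q \;:\; \Lambda \text{ is an additive subgroup and } 1\in\Lambda\}.
\]

Its guarantee is the following quantity. Let $\cP_N$ be the finite set of polynomials over $\F_q$ of degree at most $d$ in $N$ variables that vanish at $0$ and at the unit vectors $e_1,\dots,e_N$. Define
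\begin{equation}\label{eq:tau}
\tau_N(q,d):=\min_{\nu}\ \max_{\Lambda\in\cL}\ \Pr_{g\sim\nu,\ t\sim\Lambda^N}[g(t)=0],
\qquad
\tau(q,d):=\inf_{N\geq1}\tau_N(q,d),
\end{equation}
where $\nu$ ranges over distributions on $\cP_N$ and $t$ is uniform. Each $\tau_N$ is the value of a finite linear program with rational data. Our main result is that no efficient algorithm does better, unless $\p=\np$.

\begin{theorem}\label{thm:main}
Fix a prime power $q$ and $d\geq2$, and let $\tau=\tau(q,d)$. For every $\eps>0$:
\begin{enumerate}
\item A deterministic polynomial-time algorithm satisfies at least a $\tau-\eps$ fraction of the equations in any satisfiable instance of $\MaxEq$. If $\tau$ is rational, it can be made to satisfy at least a $\tau$ fraction.
\item It is $\np$-hard to distinguish satisfiable instances from instances in which no assignment satisfies more than a $\tau+\eps$ fraction.
\end{enumerate}
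Moreover, $\tau\leq\tau_N\leq\tau+Ce^{-cN}$ for computable constants $C,c>0$ depending only on $q$ and $d$. If $q$ is prime, then $\tau=\alpha(q,d)$.
\end{theorem}

We also evaluate the threshold. Let $\mu_q$ be the least number of $\F_q$-points on an elliptic curve over $\F_q$.

\begin{theorem}\label{thm:values}
Let $q\geq3$.
\begin{enumerate}
\item $\tau(q,2)=(q-1)/q^2$.
\item If $q\geq13$ is prime, or if $q>64$, then $\tau(q,3)=(\mu_q-3)/q^2$. For prime $q\geq 13$ this equals $(q-2-\lfloor2\sqrt q\rfloor)/q^2$.
\item For every $d\geq2$, we have $2q^{-d}\leq\tau(q,d)\leq q^{-d+\min\{q-1,\ 2\log_2d+1\}}$.
\end{enumerate}
\end{theorem}

Thus satisfiability is worth a factor of about $q$ for quadratics and about $q^2$ for cubics. For a fixed field, it is worth only a bounded factor, however large the degree. In the cases not covered by parts 1 and 2, Theorem~\ref{thm:main} allows the threshold to be computed to any precision, but we do not have a closed form.

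\begin{remark}
On almost satisfiable instances the threshold is exactly $q^{-d}$. A random assignment achieves it. For hardness, apply the theorem of~\cite{Has01} to the group $\F_q^d$, and use a norm form (Section~\ref{sec:poly}) to write each group equation as one equation of degree $d$.
\end{remark}

\subsection{Related Work}

The closest work is~\cite{Has13}. Its algorithm is the case $q=2$ of ours. Its analysis rests on the Kasami--Tokura classification of low-weight binary Reed--Muller codewords~\cite{KT70}, which applies because over $\F_2$ a zero set is the support of a polynomial of the same degree. This fails over larger fields, where the relevant results are those of Warning~\cite{War35}, Heath-Brown~\cite{HB11}, and Leep and Petrik~\cite{LP22}. The last two bound the size of a zero set that is not an affine subspace. We need the least size under the stronger condition of being spanning.

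Raghavendra~\cite{Rag08} showed how to turn the worst case of a single algorithm into a matching hardness result for every CSP, under the Unique Games Conjecture. His reduction does not preserve satisfiability. A corresponding theory for satisfiable instances is being developed by Bhangale, Khot and Minzer~\cite{BKM22}. Theorem~\ref{thm:main} is a result of this form for polynomial equations, and it needs no conjecture.

Bhangale and Khot~\cite{BK21} found the threshold for satisfiable linear equations over non-abelian groups. Bhangale and Zhang~\cite{BZ26} studied constraints $x+y+z+a\in S$, and their non-abelian analogues. For an abelian group, they proved that the threshold on satisfiable instances is $|S|$ divided by the size of the smallest coset containing $S$. Taking $S=Z(f)$ gives another proof of our hardness result for prime fields, and of the hardness bounds obtained from the examples of Section~\ref{sec:values}, with a bounded number of variables per equation. Over extension fields this gives an upper bound on the threshold that we do not know to be tight in general. Our reduction matches the algorithm over every field. It adapts the decoding rule of~\cite{BZ26}, as described next.

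\subsection{Techniques}

\subsubsection{Prime Fields}
We reduce from Smooth Label Cover. A vertex $u$ gets one variable $y_{u,a}$ for each label $a$, and the vector $y_u$ is meant to be the indicator of its label. The projection constraints and the condition $\sum_a y_{u,a}=1$ are linear, so we enforce them exactly by eliminating variables. This is the technique of folding over a subspace, used by Gopalan, Khot and Saket~\cite{GKS10}.

We then pick $g\in\cP_N$, draw an independent point $z_a\in\{0,e_1,\dots,e_N\}$ for each label, and test
\[
g\Bigl(\sum_a y_{u,a}z_a\Bigr)=0 .
\]
An indicator vector always passes. If $y_u$ has many nonzero entries, then the argument of $g$ is nearly uniform, and the test passes with probability close to the density of $Z(g)$. If $y_u$ has few nonzero entries, they form a short list of labels.

\subsubsection{Extension Fields}
This dichotomy fails over $\F_q$. If all entries of $y_u$ lie in a subgroup $\Lambda$, then the argument of $g$ stays in $\Lambda^N$, however many entries are nonzero. Bhangale and Zhang~\cite{BZ26} handle a similar obstruction by ignoring, when decoding, the coordinates that lie in a fixed subgroup of characters.

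We let the subgroup depend on the vertex. It is the subgroup $\Lambda_u$ generated by the values that occur often in $y_u$. If some entries lie outside $\Lambda_u$, then there are few of them, and we decode from them. Otherwise $1=\sum_a y_{u,a}$ lies in $\Lambda_u$, and the argument of $g$ is nearly uniform on $\Lambda_u^N$. The strategies that escape decoding are therefore indexed by $\cL$, exactly as the options of the algorithm are.

\subsubsection{Evaluating the Threshold}
For quadratics we count zeros on parallel lines. For cubics we slice by planes whose sections all have a nonsingular rational point, so that Hasse's bound applies to every slice. For large $d$ we construct a single polynomial that vanishes on exactly two affine subspaces, of codimension almost $d$, that together span the space.

\subsection{Organization}
Section~\ref{sec:prelims} collects the results we quote and four short claims. The algorithm is in Section~\ref{sec:alg} and the reduction is in Section~\ref{sec:hard}. Section~\ref{sec:values} proves the convergence bound of Theorem~\ref{thm:main} and all of Theorem~\ref{thm:values}.

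\section{Preliminaries}\label{sec:prelims}

\subsection{Label Cover}

\begin{definition}[Smooth Label Cover]
An instance $\Psi$ consists of a bipartite multigraph $(U,V,E)$ in which all vertices of $U$ have the same degree, and a map $\pi_e:[L]\to[R]$ for each edge $e$. A labeling $\sigma$ satisfies $e=(u,v)$ if $\pi_e(\sigma(u))=\sigma(v)$. The instance is \emph{$\eta$-smooth} if, for all $u\in U$ and distinct $a,a'\in[L]$, a random edge $e$ at $u$ has $\pi_e(a)=\pi_e(a')$ with probability at most $\eta$.
\end{definition}

\begin{theorem}[\cite{Kho02}; see also {\cite[Appendix A]{GRSW16}}]\label{thm:lc}
For every $\eta>0$ there are $L,R$ such that the following problem is $\np$-hard. Given an $\eta$-smooth instance, distinguish the case that some labeling satisfies every edge from the case that no labeling satisfies more than an $\eta$ fraction.
\end{theorem}

\subsection{Polynomials and Curves}\label{sec:poly}

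\begin{theorem}\label{thm:warning}
Let $Z\subseteq\F_q^n$ be the set of common zeros of polynomials whose degrees sum to at most $k$, and suppose $Z\neq\emptyset$.
\begin{enumerate}
\item \textup{(\cite{War35})} $|Z|\geq q^{n-k}$.
\item \textup{(\cite{HB11} for $q\geq4$; \cite[Theorem 1.4]{LP22})} If $q\geq3$ and $Z$ is not an affine subspace, then $|Z|\geq2q^{n-k}$.
\end{enumerate}
\end{theorem}

The usual hypothesis $n>k$ is removed by adding dummy variables.

For a basis $\omega_1,\dots,\omega_k$ of $\F_{q^k}$ over $\F_q$, the \emph{norm form} $\Nm_k(x)$ is the norm of $\sum_i x_i\omega_i$. It is a form of degree $k$ in $k$ variables whose only zero in $\F_q^k$ is the origin.

A random element $X$ of a finite abelian group is \emph{$\beta$-biased} if $|\E[\chi(X)]|\leq\beta$ for every nontrivial character $\chi$.

\begin{theorem}[\cite{Vio09}]\label{thm:viola}
Fix $p$ and $D$. Let $X$ be the sum of $D$ independent copies of a $\beta$-biased vector in $\F_p^k$. For every polynomial $I$ over $\F_p$ of degree at most $D$, the distribution of $I(X)$ is within statistical distance $O_{p,D}(\beta^{1/2^{D-1}})$ of its distribution on a uniform input. Moreover, in time polynomial in $k/\eps$ one can list a multiset in $\F_p^k$ for which this distance is at most $\eps$ for every such $I$.
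\end{theorem}

\begin{theorem}\label{thm:curves}
The following hold over $\F_q$.
\begin{enumerate}
\item \textup{(Hasse, Deuring; see~\cite{Wat69})} Every elliptic curve has $q+1-t$ points for some $|t|\leq2\sqrt q$, and every such integer $t$ coprime to $p$ occurs.
\item \textup{(Weil; see~\cite{Bom66,MM91})} Let $h$ be a rational function on an elliptic curve, with $s\geq1$ poles, all simple. Let $\psi$ be a nontrivial additive character. Then $|\sum_P\psi(h(P))|\leq2s\sqrt q$, where $P$ ranges over the $\F_q$-points that are not poles.
\end{enumerate}
\end{theorem}

In particular $q+1-2\sqrt q\leq\mu_q\leq q$, and $\mu_q=q+1-\lfloor2\sqrt q\rfloor$ for prime $q\geq13$.

\subsection{Notations}

A \emph{flat} is a coset of an additive subgroup of $\F_q^n$, that is, an affine subspace over $\F_p$. For a nonempty set $S$, we write $\hull(S)$ for the smallest flat containing $S$. Let $W=w+W_0$ be a flat, with $W_0$ a subgroup, and let $\Lambda\in\cL$. Define
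\[
W^\Lambda:=w+\Lambda W_0,
\]
where $\Lambda W_0$ is the subgroup generated by all $\lambda x$ with $\lambda\in\Lambda$ and $x\in W_0$. Since $1\in\Lambda$, this flat contains $W$ and does not depend on the choice of $w$. We write $\dens(f,W):=|Z(f)\cap W|/|W|$, and we set $D:=rd(p-1)$.

\subsection{Important claims}

\begin{claim}\label{claim:indicator}
Let $\deg f\leq d$, and let $\varphi:\F_p^k\to\F_q^n$ be $\F_p$-affine. The equation $f(\varphi(t))=0$ is equivalent to $r$ equations of degree at most $d$ over $\F_p$. Its indicator function is given by a polynomial over $\F_p$ of degree at most $D$, which can be computed in polynomial time.
\end{claim}
\begin{proof}
The composition $f\circ\varphi$ is a polynomial of degree at most $d$ with coefficients in $\F_q$. Expanding the coefficients in a basis over $\F_p$ gives $r$ polynomials $h_1,\dots,h_r$ over $\F_p$. The indicator is $\prod_i(1-h_i^{p-1})$.
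\end{proof}

\begin{claim}\label{claim:pullback}
Let $\deg f\leq d$, let $w_0,\dots,w_N$ be zeros of $f$, not necessarily distinct, and let $W$ be their hull. Then
\[
g(t):=f\Bigl(w_0+\sum_{i=1}^N t_i(w_i-w_0)\Bigr)
\]
belongs to $\cP_N$, and $\dens(g,\Lambda^N)=\dens(f,W^\Lambda)$ for every $\Lambda\in\cL$.
\end{claim}
\begin{proof}
We have $g(0)=f(w_0)=0$ and $g(e_i)=f(w_i)=0$. The vectors $w_i-w_0$ generate $W_0$. So $t\mapsto\sum_i t_i(w_i-w_0)$ is a surjective homomorphism from $\Lambda^N$ to $\Lambda W_0$, and it preserves the uniform distribution.
\end{proof}

\begin{claim}\label{claim:sandwich}
For every $f$ of degree at most $d$ with $Z(f)\neq\emptyset$,
\[
\alpha(q,d)\ \leq\ \tau(q,d)\ \leq\ \frac{|Z(f)|}{|\hull(Z(f))|}.
\]
In particular, $\tau(q,d)=\alpha(q,d)$ when $q$ is prime.
\end{claim}
\begin{proof}
Every $g\in\cP_N$ has a spanning zero set, so the choice $\Lambda=\F_q$ in~\eqref{eq:tau} gives the first inequality. For the second, apply Claim~\ref{claim:pullback} to a list of all zeros of $f$, and let $\nu$ be concentrated on the resulting $g$. Then $\dens(g,\Lambda^N)=|Z(f)|/|W^\Lambda|\leq|Z(f)|/|W|$ for every $\Lambda$. When $q$ is prime, the hull of a spanning set is the whole space.
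\end{proof}

The last claim describes the distribution of a long random sum.

\begin{claim}\label{claim:mixing}
Let $z_1,\dots,z_L$ be independent copies of a random vector $z\in\F_p^M$. Suppose that, for every nonzero linear form $\ell$, there are two values that $\ell(z)$ takes with probability at least $\theta$ each. Let $y\in\F_q^L$, and let $\Lambda$ be the additive subgroup generated by the values that occur at least $T$ times in $y$. If all entries of $y$ lie in $\Lambda$, then $\sum_a y_az_a$ is $(1-\gamma)^T$-biased in $\Lambda^M$, where $\gamma=2\theta(1-\cos(\pi/p))$.
\end{claim}
\begin{proof}
Let $\chi$ be a nontrivial character of $\Lambda^M$. This group is generated by the subgroups $c\,\F_p^M$, where $c$ occurs at least $T$ times in $y$. Hence, for one such $c$, the map $x\mapsto\chi(cx)$ is a nontrivial character of $\F_p^M$.

So $\chi(cz)$ takes two distinct $p$-th roots of unity with probability at least $\theta$ each. The sum of two such roots has modulus at most $2\cos(\pi/p)$, and therefore $|\E[\chi(cz)]|\leq1-\gamma$. By independence,
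\[
\Bigl|\E\Bigl[\chi\Bigl(\sum_a y_az_a\Bigr)\Bigr]\Bigr|=\prod_a\bigl|\E[\chi(y_az)]\bigr|\leq(1-\gamma)^T. \qedhere
\]
\end{proof}

\section{An Approximation Algorithm}\label{sec:alg}

\begin{theorem}\label{thm:alg}
Given a satisfiable instance $f_1,\dots,f_m$ of $\MaxEq$ and $\eps>0$, one can find an assignment satisfying at least a $\tau(q,d)-\eps$ fraction of the equations in deterministic time polynomial in $n$, $m$ and $1/\eps$.
\end{theorem}
\begin{proof}
The algorithm has two steps.

\emph{Step 1.} Start with $W=\F_q^n$. As long as $\hull(Z(f_i)\cap W)\neq W$ for some $i$, replace $W$ by this hull. Every solution of the system stays in $W$, so the sets $Z(f_i)\cap W$ are never empty. Each replacement divides $|W|$ by at least $p$, so there are at most $rn$ replacements.

To compute a hull, take an $\F_p$-affine bijection $\varphi:\F_p^k\to W$ and the indicator polynomial $I$ of Claim~\ref{claim:indicator}. An affine function $\ell$ on $\F_p^k$ vanishes on $\varphi^{-1}(Z(f_i))$ if and only if $\ell I$ is the zero function. This holds if and only if $\ell I$ reduces to the zero polynomial under the rules $t_j^p=t_j$. That is a linear system of polynomial size in the coefficients of $\ell$. The hull is the image under $\varphi$ of the common zeros of its solutions.

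\emph{Step 2.} For each of the constantly many $\Lambda\in\cL$, parametrize $W^\Lambda$ by an $\F_p$-affine bijection, and list the multiset of Theorem~\ref{thm:viola} for degree $D$ and error $\eps$. Output the best of all the listed points.

After Step 1, each $Z(f_i)\cap W$ has hull $W$. For a large enough $N$, Claim~\ref{claim:pullback} gives $g_1,\dots,g_m\in\cP_N$ with $\dens(g_i,\Lambda^N)=\dens(f_i,W^\Lambda)$ for all $i$ and $\Lambda$. Taking $\nu$ uniform on this list in~\eqref{eq:tau} shows that some $\Lambda$ has
\[
\frac1m\sum_{i=1}^m\dens(f_i,W^\Lambda)\ \geq\ \tau_N\ \geq\ \tau .
\]
By Claim~\ref{claim:indicator} and Theorem~\ref{thm:viola}, the points listed for this $\Lambda$ satisfy at least a $\tau-\eps$ fraction of the equations on average.
\end{proof}

If $\tau$ is rational with denominator $b$, take $\eps<1/(bm)$. The number of satisfied equations is then an integer greater than $\tau m-1/b$, so it is at least $\tau m$. This proves part 1 of Theorem~\ref{thm:main}.

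\section{Hardness of $\MaxEq$}\label{sec:hard}

Fix $0<\eps<1$. The linear program defining $\tau_N$ has a rational optimum. So there are $N$ and a list $g_1,\dots,g_k\in\cP_N$, possibly with repetitions, such that
\begin{equation}\label{eq:list}
\frac1k\sum_{j=1}^k\dens(g_j,\Lambda^N)\leq\tau+\eps\qquad\text{for every }\Lambda\in\cL .
\end{equation}
Let $\Delta=\{0,e_1,\dots,e_N\}\subseteq\F_p^N$. A nonzero linear form vanishes at $0$ and is nonzero at some $e_i$. Hence a uniform point of $\Delta$ satisfies the hypothesis of Claim~\ref{claim:mixing} with $\theta=1/(N+1)$. With the corresponding $\gamma$, choose $T\geq1$, $K$ and $\eta$ so that
\[
q^N(1-\gamma)^T\leq\eps,\qquad K=2^qqT,\qquad \eta=\frac{\eps}{2K}.
\]

\paragraph{Main Reduction.}
Let $\Psi$ be an instance from Theorem~\ref{thm:lc} with parameter $\eta$. Introduce $\F_q$-valued variables $y_{u,a}$ for $u\in U$ and $a\in[L]$, and $y_{v,b}$ for $v\in V$ and $b\in[R]$. Consider the linear system
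\begin{align}
\sum_{a\in[L]}y_{u,a}&=1 &&\text{for all } u\in U,\label{eq:sum}\\
\sum_{a\in\pi_e^{-1}(b)}y_{u,a}&=y_{v,b} &&\text{for all } e=(u,v)\in E \text{ and } b\in[R].\label{eq:proj}
\end{align}
If it has no solution, output the single equation $1=0$. Otherwise, use Gaussian elimination to write its general solution as an $\F_q$-affine function of free parameters. These parameters are the variables of the output instance $\Phi$. The equations of $\Phi$ correspond to the outcomes of the following test.
\begin{enumerate}
\item Pick $u\in U$ and $j\in[k]$ uniformly at random.
\item Pick $z_1,\dots,z_L\in\Delta$ independently and uniformly at random.
\item Accept if and only if $g_j\bigl(\sum_{a\in[L]}y_{u,a}z_a\bigr)=0$.
\end{enumerate}
There are $|U|\,k\,(N+1)^L$ equations, each of degree at most $d$ in the parameters. The reduction runs in polynomial time.

\subsection{Completeness}

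Suppose $\sigma$ satisfies every edge of $\Psi$. For each vertex $w$, let $y_w$ be the indicator vector of $\sigma(w)$. These vectors satisfy~\eqref{eq:sum} and~\eqref{eq:proj}, so they come from an assignment to the parameters. The test evaluates $g_j(z_{\sigma(u)})$, which is zero because $g_j$ vanishes on $\Delta$. Hence $\Phi$ is satisfiable.

\subsection{Soundness}

\begin{lemma}\label{lemma:sound}
If no labeling satisfies more than an $\eta$ fraction of the edges of $\Psi$, then no assignment satisfies more than a $\tau+3\eps$ fraction of the equations of $\Phi$.
\end{lemma}
\begin{proof}
We may assume that the linear system is solvable. Fix an assignment, that is, a solution $y$ of~\eqref{eq:sum} and~\eqref{eq:proj}. For a vertex $w$ and an additive subgroup $\Lambda\subseteq\F_q$, let
\[
\supp_\Lambda(w):=\{a\;:\;y_{w,a}\notin\Lambda\}.
\]
For $u\in U$, let $\Lambda_u$ be the additive subgroup generated by the values that occur at least $T$ times in $y_u$, and put $B_u:=\supp_{\Lambda_u}(u)$. Each value outside $\Lambda_u$ occurs fewer than $T$ times, so $|B_u|\leq qT$. Call $u$ \emph{spread} if $B_u=\emptyset$, and \emph{decodable} otherwise.

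\paragraph{Bounding the spread vertices.}
Let $u$ be spread. By~\eqref{eq:sum} we have $1\in\Lambda_u$, so $\Lambda_u\in\cL$. By Claim~\ref{claim:mixing}, the vector $X=\sum_a y_{u,a}z_a$ is $(1-\gamma)^T$-biased in $\Lambda_u^N$. Fourier inversion gives
\[
\bigl|\Pr[X=x]-|\Lambda_u|^{-N}\bigr|\leq(1-\gamma)^T\qquad\text{for every }x\in\Lambda_u^N .
\]
Hence $\Pr[g_j(X)=0]\leq\dens(g_j,\Lambda_u^N)+\eps$ for every $j$. By~\eqref{eq:list}, the test accepts at $u$ with probability at most $\tau+2\eps$.

\paragraph{Decoding strategy.}
Let $\rho$ be the fraction of decodable vertices in $U$. We label $\Psi$ as follows.
\begin{enumerate}
\item Each decodable $u\in U$ receives a fixed label $a_u\in B_u$.
\item For $v\in V$, let $B_v$ be the union of the sets $\supp_\Lambda(v)$ that have size at most $qT$, over all additive subgroups $\Lambda\subseteq\F_q$. If $B_v\neq\emptyset$, then $v$ receives a uniformly random label from it.
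\end{enumerate}
All other vertices receive arbitrary labels. There are at most $2^q$ subgroups, so $|B_v|\leq K$.

Fix a decodable $u$. By smoothness, at least a $1-qT\eta\geq\frac12$ fraction of the edges $e=(u,v)$ at $u$ satisfy $\pi_e(a)\neq\pi_e(a_u)$ for all $a\in B_u\setminus\{a_u\}$. Consider such an edge. Reducing~\eqref{eq:proj} modulo $\Lambda_u$ gives
\[
y_{v,b}\equiv\sum_{a\in B_u\cap\pi_e^{-1}(b)}y_{u,a}\pmod{\Lambda_u}\qquad\text{for all } b\in[R].
\]
It follows that $\supp_{\Lambda_u}(v)\subseteq\pi_e(B_u)$, so this set has size at most $qT$ and is contained in $B_v$. For $b=\pi_e(a_u)$, the sum has the single term $y_{u,a_u}\notin\Lambda_u$. Hence $\pi_e(a_u)\in B_v$, and $e$ is satisfied with probability at least $1/K$.

\paragraph{Finishing the proof.}
All vertices of $U$ have the same degree, so the labeling satisfies at least a $\rho/(2K)$ fraction of the edges in expectation. Thus $\rho\leq2K\eta=\eps$. The test accepts with probability at most $\rho+\tau+2\eps\leq\tau+3\eps$.
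\end{proof}

Since $\eps$ is arbitrary, this proves part 2 of Theorem~\ref{thm:main}.

\section{The Value of the Threshold}\label{sec:values}

\subsection{Convergence}

Together with Claim~\ref{claim:sandwich}, the next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
There are computable $C,c>0$, depending only on $q$ and $d$, such that $\tau_N\leq\tau_M+Ce^{-cN}$ for all $M,N\geq1$.
\end{proposition}
\begin{proof}
Fix $g\in\cP_M$. Draw $w_0,\dots,w_N$ independently and uniformly from $Z_0:=Z(g)\cap\F_p^M$. Let $g'\in\cP_N$ be the polynomial obtained from $g$ and these points in Claim~\ref{claim:pullback}. It suffices to show that
\begin{equation}\label{eq:conv}
\E[\dens(g',\Lambda^N)]\leq\dens(g,\Lambda^M)+Ce^{-cN}\qquad\text{for every }\Lambda\in\cL,
\end{equation}
since we can then draw $g$ from an optimal distribution for $\tau_M$.

The set $Z_0$ contains $0,e_1,\dots,e_M$, so every nonzero linear form $\ell$ on $\F_p^M$ takes at least two values on it. Fix one of these values. By Claim~\ref{claim:indicator}, the points of $Z_0$ where $\ell$ takes this value are defined by equations over $\F_p$ of total degree at most $rd+1$. By Theorem~\ref{thm:warning} there are at least $p^{M-rd-1}$ of them. Thus $w_i$ satisfies the hypothesis of Claim~\ref{claim:mixing} with $\theta=p^{-rd-1}$, which does not depend on $M$ or $g$. Let $\gamma$ be the corresponding constant.

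The left side of~\eqref{eq:conv} equals $\Pr[g(\sum_{i=0}^N t_iw_i)=0]$, where $t_1,\dots,t_N$ are uniform in $\Lambda$ and $t_0=1-\sum_{i\geq1}t_i\in\Lambda$. Let $T=\lfloor N/(2qD)\rfloor$. By enlarging $C$ we may assume $T\geq1$. By the Chernoff bound, every element of $\Lambda$ occurs at least $DT$ times among $t_1,\dots,t_N$, except with probability $qe^{-N/(8q)}$.

Fix such a $t$. Choose $D$ disjoint groups of indices, in each of which every element of $\Lambda$ occurs exactly $T$ times. The sums of $t_iw_i$ over these groups are independent and identically distributed. By Claim~\ref{claim:mixing} they are $(1-\gamma)^T$-biased in $\Lambda^M$. The remaining terms contribute an independent shift in $\Lambda^M$. Condition on the shift and apply Claim~\ref{claim:indicator} and Theorem~\ref{thm:viola}. The probability that $g$ vanishes is within $O_{q,d}((1-\gamma)^{T/2^{D-1}})$ of $\dens(g,\Lambda^M)$, which gives~\eqref{eq:conv}.
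\end{proof}

We prove Theorem~\ref{thm:values} through Claim~\ref{claim:sandwich}. In each part we bound the density of every spanning zero set from below, and then exhibit a zero set that is sparse in its hull. From now on $q\geq3$.

\subsection{Quadratic Equations}

\begin{lemma}\label{lemma:quad}
$\alpha(q,2)\geq(q-1)/q^2$.
\end{lemma}
\begin{proof}
Let $f$ have degree at most $2$ and a spanning zero set $Z\subseteq\F_q^n$. We use induction on $n$, the case $n=0$ being trivial. Let $Q$ be the quadratic part of $f$, which may be zero.

Suppose that $Q(v)=0$ for some $v\neq0$. Then $f(x+tv)=f(x)+t\ell(x)$ for an affine function $\ell$. If $\ell=0$, then $f$ is invariant along $v$, and we apply the induction hypothesis to the quotient by $v$. Otherwise, a uniform $x$ has $\ell(x)\neq0$ with probability at least $1-1/q$, and for each such $x$ exactly one $t$ gives a zero. So $Z$ has density at least $(q-1)/q^2$.

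Now suppose that $Q$ has no nontrivial zero. Then $n\leq2$ by Theorem~\ref{thm:warning}. If $n=1$, the density is at least $2/q$. If $n=2$, the conic $f=0$ has no $\F_q$-point at infinity, so it contains no line defined over $\F_q$. It is not a pair of conjugate lines either, since such a pair has at most one $\F_q$-point. Hence it is smooth and $|Z|=q+1$.
\end{proof}

\begin{lemma}\label{lemma:quadric}
Let $h$ be an irreducible quadratic polynomial in one variable, and let $Z=\{(x,y,z):xy=h(z)\}$. Then $|Z|=q(q-1)$ and $\hull(Z)=\F_q^3$.
\end{lemma}
\begin{proof}
Since $h$ has no root, the points of $Z$ are $(x,h(z)/x,z)$ with $x\neq0$ and $z$ arbitrary. This gives the count.

For $q\geq3$ the nonzero elements of $\F_q$ sum to zero. Therefore
\[
-\sum_{x\neq0}\bigl(x,\,h(z)/x,\,z\bigr)=(0,0,z).
\]
The coefficients on the left sum to $1-q$, which is $1$ in $\F_p$, so this point is in the hull. Thus the hull is a subgroup containing the $z$-axis, and it contains every $(x,h(z)/x,0)$. As $h$ takes each value at most twice, there are $z,z'$ with $h(z)\neq h(z')$. The differences $(0,(h(z)-h(z'))/x,0)$ give the $y$-axis, and the $x$-axis follows.
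\end{proof}

These two lemmas prove part 1 of Theorem~\ref{thm:values}.

\begin{remark}
For odd $q$, take $h(z)=z^2-a$ with $a$ a non-square. The substitution $(x,y,z)=(u+w,v+w,w)$ turns the equation into $uv+vw+wu=-a$. Applying the theorem of~\cite{BZ26} to this set produces equations without square terms. So for every odd prime, the ratio of the algorithm in~\cite{HPS93} is optimal for the problem considered there, even on satisfiable systems.
\end{remark}

\subsection{Cubic Equations}

In this subsection, $q\geq13$ is prime or $q>64$.

\begin{claim}\label{claim:plane}
A projective plane cubic over $\F_q$, possibly reducible, that has a nonsingular $\F_q$-point has at least $\mu_q$ points over $\F_q$.
\end{claim}
\begin{proof}
Exactly one absolutely irreducible component passes through the nonsingular point, so that component is defined over $\F_q$. If it is a line or a conic, it has $q+1$ points. If it is a singular cubic, it has at least $q$ points. Otherwise it is an elliptic curve. Since $\mu_q\leq q$, the claim follows.
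\end{proof}

\begin{lemma}
$\alpha(q,3)\geq(\mu_q-3)/q^2$.
\end{lemma}
\begin{proof}
Let $f$ have degree at most $3$ and a spanning zero set $Z\subseteq\F_q^n$. By adding a dummy variable we may assume $n\geq2$. By Lemma~\ref{lemma:quad} we may assume that the cubic part $F$ of $f$ is nonzero. We must show that $|Z|\geq(\mu_q-3)q^{n-2}$. A zero of a polynomial is called singular if its gradient vanishes there.

\emph{Case 1: $F$ has a nonsingular zero $v\in\F_q^n$.} Choose $w$ with $\partial_wF(v)\neq0$. Since $\partial_vF(v)=3F(v)=0$, the vectors $v$ and $w$ are independent. Partition $\F_q^n$ into the $q^{n-2}$ planes parallel to their span.

On each plane, the cubic part of $f$ is the binary form $F(sv+tw)$, which is nonzero and has a simple root at $(s:t)=(1:0)$. So the projective closure of the section has a nonsingular $\F_q$-point at infinity, and at most three points at infinity in all. By Claim~\ref{claim:plane}, each plane contains at least $\mu_q-3$ points of $Z$.

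\emph{Case 2: every zero of $F$ in $\F_q^n$ is singular.} For any two zeros $u,u'$ of $F$,
\[
F(su+tu')=s^3F(u)+s^2t\,\partial_{u'}F(u)+st^2\,\partial_uF(u')+t^3F(u')=0 .
\]
So $Z(F)$ is a linear subspace. It is proper because $F\neq0$ and $q>3$.

Next, $f$ has a nonsingular zero $P$. Otherwise the restriction of $f$ to a line through two points of $Z$ would have two double roots, and would vanish identically. Then $Z$ would be an affine subspace, hence all of $\F_q^n$, which is impossible as $q>3$.

Call a line through $P$ with direction $v$ \emph{good} if $\partial_vf(P)\neq0$ and $F(v)\neq0$. Exactly $q^{n-1}$ lines satisfy the first condition, and at most $q^{n-2}$ of these violate the second. A good line contains at most three points of $Z$. If every good line contains three, then $|Z|\geq2(q-1)q^{n-2}$ and we are done.

Otherwise, fix a good line $\ell$ with $|Z\cap\ell|\leq2$, and let $\Pi$ be any plane containing $\ell$. The section of $f$ by $\Pi$ is a cubic that is nonsingular at $P$. It has at most one $\F_q$-point at infinity, because the subspace $Z(F)$ does not contain the direction of $\ell$. By Claim~\ref{claim:plane}, the set $\Pi\setminus\ell$ contains at least $\mu_q-1-2$ points of $Z$. These sets are pairwise disjoint, and there are $(q^{n-1}-1)/(q-1)\geq q^{n-2}$ of them.
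\end{proof}

\begin{lemma}
There is a cubic $f(x,y)$ with $|Z(f)|=\mu_q-3$ and $\hull(Z(f))=\F_q^2$.
\end{lemma}
\begin{proof}
Take an elliptic curve in Weierstrass form with $\mu_q\geq7$ points. At most four of them are $2$-torsion, so there is an $\F_q$-point $P$ with $2P\neq O$. The distinct points $O,P,-P$ are collinear. Change coordinates so that their line is the line at infinity, and let $f$ be the affine equation of the curve. Then $|Z(f)|=\mu_q-3\geq4$.

A line meets the curve in at most three points, so $Z(f)$ is spanning. This finishes the proof for prime $q$.

If $q>64$ is not prime, then $q\geq81$. Suppose the hull is proper. Then $\Tr_{\F_q/\F_p}(ax+by)$ is constant on $Z(f)$ for some $(a,b)\neq(0,0)$. The function $ax+by$ has simple poles at two or three of the points at infinity, and no other poles. By Theorem~\ref{thm:curves},
\[
\mu_q-3\leq\max\{4\sqrt q+1,\ 6\sqrt q\}=6\sqrt q .
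\]
But $\mu_q-3\geq q-2-2\sqrt q>6\sqrt q$ for $q\geq81$, a contradiction.
\end{proof}

These two lemmas prove part 2 of Theorem~\ref{thm:values}.

\subsection{Equations of Large Degree}

A spanning zero set is either the whole space or not an affine subspace. So part 2 of Theorem~\ref{thm:warning} gives $\alpha(q,d)\geq2q^{-d}$.

For the upper bound, consider the following subset of $\F_q\times\F_q^m\times\F_q^m$, for $m\geq0$:
\[
Z_m:=\{(x,y,z):x=0,\ y=0\}\ \cup\ \{(x,y,z):x=1,\ z=0\}.
\]
It has $2q^m$ points, and its hull is $\F_p\times\F_q^m\times\F_q^m$. If $Z_m$ is the zero set of a polynomial of degree at most $d$, then Claim~\ref{claim:sandwich} gives $\tau(q,d)\leq(2/p)\,q^{-m}\leq q^{-m}$. The next lemma therefore proves part 3 of Theorem~\ref{thm:values}. Its second construction uses the classical device of substituting polynomials into a norm form~\cite{Lan52}.

\begin{lemma}
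For every $d\geq2$ there is an $m\geq0$ with $d-m\leq\min\{q-1,\ 2\lfloor\log_2d\rfloor+1\}$ such that $Z_m$ is the zero set of a polynomial of degree at most $d$.
\end{lemma}
\begin{proof}
We give one construction for each term of the minimum. Note that $Z_0$ is the zero set of $x(x-1)$.

\emph{The bound $q-1$.} If $d\leq q-1$, take $m=0$. Otherwise let $m=d-q+1$ and $\delta_c(x)=1-(x-c)^{q-1}$. The polynomial
\[
\delta_0(x)\,\Nm_m(y)+\delta_1(x)\,\Nm_m(z)+1-\delta_0(x)-\delta_1(x)
\]
has degree at most $d$. It equals $\Nm_m(y)$ at $x=0$, equals $\Nm_m(z)$ at $x=1$, and equals $1$ elsewhere. So its zero set is $Z_m$.

\emph{The bound $2\lfloor\log_2d\rfloor+1$.} For $d\in\{2,3\}$, take $m=0$. For $d\geq4$, let $k=\lfloor d/2\rfloor$. By induction there is a polynomial $f(x,y,z)$ of degree at most $k$ with zero set $Z_{m'}$, where $k-m'\leq2\lfloor\log_2k\rfloor+1$. Take new blocks $y',z'$ of $k-1$ variables each, and define
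\[
h:=(1-x)\,\Nm_{k-1}(y')+x\,\Nm_{k-1}(z'),\qquad f':=\Nm_2(f,h).
\]
Then $\deg h\leq k$, so $\deg f'\leq2k\leq d$.

The polynomial $f'$ vanishes exactly when $f=h=0$. The condition $f=0$ says that $x=0$ and $y=0$, or that $x=1$ and $z=0$. In the first case $h=0$ means $y'=0$, and in the second it means $z'=0$. So the zero set of $f'$ is $Z_m$ with $m=m'+k-1$. Finally, since $d\leq2k+1$,
\[
d-m\leq(k-m')+2\leq2\lfloor\log_2d\rfloor+1. \qedhere
\]
\end{proof}

\end{document}
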